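\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\EE{\mathbb E}
\def\F{\mathscr F}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cI{\mathcal I}
\def\cN{\mathcal N}
\def\bB{\mathbf B}
\def\bu{\mathbf u}
\def\dd{\mathsf d}
\def\ve{\varepsilon}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\Var{\operatorname{Var}}
\def\la{\langle}
\def\ra{\rangle}
\def\pf{\noindent{\bf Proof.} }
\def\qed{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Collapse onto a Gausson for the stochastic\\[4pt] logarithmic Schr\"odinger equation}
\end{center}
\begin{center}
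Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
\noindent{\small{\bf Abstract.} We determine the large time behaviour of the stochastic logarithmic Schr\"odinger equation with continuous measurement of position. Under the physical probability law, every normalized solution with datum in $L^2(\R^d)$ converges exponentially fast to a single explicit Gaussian soliton, whose momentum performs a Brownian motion. This holds in every dimension, for a nonlinearity of either sign and any size, and for arbitrarily weak measurement. The bound is independent of the datum. Convergence persists under additional multiplicative noise of any size with decaying gradient, and in an external potential we obtain soliton dynamics for all time. The proof rests on an exact dissipation identity and the logarithmic Sobolev inequality.}
\end{quote}

\section{Introduction and main results.}

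Bia{\l}ynicki-Birula and Mycielski \cite{BM76,BM79} introduced the equation
\begin{align}\label{det}
i\partial_tu+\tfrac12\Delta u+\lambda u\log|u|^2=0,\qquad (t,\xi)\in\R^+\times\R^d,
\end{align}
as a wave mechanics in which wave packets need not spread. For $\lambda>0$ it has solitary waves with profile $e^{-\lambda|\xi|^2}$, the Gaussons, which are the natural candidates for particles. They are orbitally stable \cite{C83,A16}, but they do not attract: nearby Gaussian data give breathers, and there are also multi-solitons \cite{F20,F21}. For $\lambda<0$, all solutions of finite energy and variance disperse \cite{CG18}.

Our subject is the stochastic equation
\begin{align}\label{eq}
dX=\Big(\tfrac i2\Delta X+i\lambda X\log|X|^2-iVX-\mu X\Big)dt+XdW,\qquad X(0)=x,
\end{align}
where $\lambda\in\R$, $V$ is a real potential, and
\begin{align*}
W(t,\xi)=\sum_{j=1}^n\phi_j(\xi)\beta_j(t),\qquad \phi_j=\mu_je_j,\qquad \mu=\frac12\sum_{j=1}^n|\phi_j|^2 .
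\end{align*}
The $\mu_j$ are complex numbers, the $e_j$ are real functions, and the $\beta_j$ are independent Brownian motions. For $V=0$ this is, after complex conjugation and a dilation, the equation of Barbu, R\"ockner and Zhang \cite{BRZ17}. They proved global well-posedness in the energy space for smooth bounded $e_j$ with decaying gradient; see also \cite{CS23}. One of their motivations is the theory of continuous measurement \cite{BG09}. There $\beta$ is the measurement record, the martingale $|X(t)|_2^2$ is the density of the physical law $\QQ$, and $X/|X|_2$ is the state of the system given the record. The well-posedness theory leaves open what becomes of this state.

We answer this question for the basic model of the theory, the measurement of position, in which $\phi_j=\sqrt\kappa\,\xi_j$. For every $\lambda\in\R$ and $\kappa>0$, the breathers, multi-solitons and dispersive waves of \eqref{det} all give way to one Gaussian soliton, which attracts every solution.

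To our knowledge, such a statement was previously available only for the linear equation $\lambda=0$. There the limiting Gaussian was found by Di\'osi \cite{D88} and by Belavkin and Staszewski \cite{BS89}. Halliwell and Zoupas \cite{HZ95} argued for convergence using the variance of an annihilation operator. Almost sure convergence is the subject of the theorems of Kolokoltsov \cite{K95,K98}, which include an exponential rate, and of Bassi, D\"urr and Kolb \cite{BDK10}, who corrected and completed the earlier work.

These proofs use the explicit Green function or the spectral theory of a non-selfadjoint oscillator, and neither is available when $\lambda\ne0$. Nor is the nonlinearity a perturbation. It is not locally Lipschitz, and the usual $L^2$ estimate lets two solutions separate at the rate $2|\lambda|$, whereas the rate of collapse tends to zero with $\kappa$.

We subtract from the functional of \cite{HZ95} the quantity $\lambda$ times a relative entropy. Relative entropy has been used for \eqref{det} in \cite{CG18,CF21}, and in nonlinear filtering in \cite{COC99}. For the right choice of Gaussian, the resulting functional satisfies an exact dissipation identity under $\QQ$. The sharp logarithmic Sobolev inequality makes it coercive for all $\lambda$ and $\kappa$. A time-weighted version, in the spirit of \cite{H07}, shows that the measurement brings every datum into a fixed bounded set in unit time, in the mean and up to translations and boosts.

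We now fix the notation. Let $H=L^2(\R^d;\mathbb C)$, with norm $|\cdot|_2$, and let $\Sigma$ be the space with norm $\|u\|_\Sigma^2=|u|_2^2+|\nabla u|_2^2+|\xi u|_2^2$. It embeds into the energy space of \cite{BRZ17}. We work on $C([0,\infty);\R^n)$ with the Wiener measure $\PP$ and the right-continuous canonical filtration $(\F_t)$, augmented only by sets that are null at a finite time.

\begin{definition}
A solution to \eqref{eq} is a continuous $H$-valued adapted process $X$ with $X(0)=x$ such that, a.s., $X$ is bounded in $\Sigma$ on compact subsets of $(0,\infty)$ and satisfies \eqref{eq} in $\Sigma'$, in It\^o's sense, between any two positive times.
\end{definition}

The coefficients satisfy the following hypothesis.
{\it\begin{itemize}
\item[\rm(H)] $n\ge d\geq 1$, and $\phi_j=\sqrt\kappa\,\xi_j$ for $j\le d$, where $\kappa>0$. Moreover $V\in C^2$, $e_j\in C^1$ for $j>d$, and
$$\ve^2:=|\nabla^2V|_{L^\infty}^2+\sum_{j>d}|\nabla\phi_j|_{L^\infty}^2<\infty .$$
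\end{itemize}}

The coefficients $\xi_j$ are unbounded, so \cite{BRZ17} does not apply directly. We need the following preliminary fact.

\begin{proposition}\label{wp}
Assume {\rm(H)}. For every $x\in H\setminus\{0\}$, \eqref{eq} has a unique solution. It belongs to $C((0,\infty);\Sigma)$ a.s., and $M=|X|_2^2$ is a strictly positive martingale.
\end{proposition}

The {\it physical law} is defined by $d\QQ=M(t)M(0)^{-1}d\PP$ on each $\F_t$. From now on $\EE$ is the expectation under $\QQ$. Set
\begin{align*}
\psi=\frac X{|X|_2},\quad \la f\ra=\int f|\psi|^2d\xi,\quad m=\la\xi\ra,\quad v=\im\int\bar\psi\nabla\psi\,d\xi,\quad r_j=\re\phi_j .
\end{align*}
By Girsanov's theorem, the processes $B_j=\beta_j-2\int_0^\cdot\la r_j\ra ds$ are independent $\QQ$-Brownian motions. We write $\bB=(B_1,\dots,B_d)$ and $\boldsymbol\beta=(\beta_1,\dots,\beta_d)$.

Let $a$ be the unique positive root of $a^3(a-2\lambda)=\kappa^2$, and put
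\begin{align}\label{par}
\nu=\frac\kappa a,\qquad \sigma=\frac{\sqrt\kappa}a,\qquad \theta=\min\Big\{\nu,\frac{a^2}\nu\Big\},\qquad\text{so that}\quad \nu^2=a^2-2\lambda a .
\end{align}
In particular $\theta=\nu$ when $\lambda\geq0$. The soliton and its translated and boosted copies are
\begin{align*}
G(\xi)=(a/\pi)^{d/4}e^{-(a-i\nu)|\xi|^2/2},\qquad G_{q,p}(\xi)=e^{ip\cdot(\xi-q)}G(\xi-q).
\end{align*}
We measure the distance to $G_{q,p}$ in the moving frame and up to a phase:
\begin{align*}
\dd_{q,p}(u)=\min_{\vartheta\in\R}\big\|e^{-ip\cdot\xi}u(\cdot+q)-e^{i\vartheta}G\big\|_\Sigma .
\end{align*}

Our main result is the following.

\begin{theorem}\label{main}
Assume {\rm(H)} with $n=d$ and $V=0$. There is $C=C(d,\lambda,\kappa)$ such that the following hold for every $x\in H\setminus\{0\}$.

$(i)$ For all $t\ge1$ and $K>0$,
\begin{align*}
\EE\,\dd_{m(t),v(t)}(\psi(t))^2\le Ce^{-2\theta t},\qquad
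\QQ\Big(\sup_{t\ge1}e^{\theta t}\dd_{m(t),v(t)}(\psi(t))>K\Big)\le\frac C{K^2}.
\end{align*}

$(ii)$ There are random vectors $m_\infty,v_\infty$ such that, for $t\ge1$,
\begin{align*}
&\EE\big|v(t)-v_\infty-\nu\sigma\bB(t)\big|^2\le Ce^{-2\theta t},\\
&\EE\Big|m(t)-m_\infty-tv_\infty-\sigma\bB(t)-\nu\sigma\int_0^t\bB\,ds\Big|^2\le Ce^{-2\theta t}.
\end{align*}

$(iii)$ Let $(q,p)$ solve, from any point $(q_0,p_0)\in\R^{2d}$, the linear system
\begin{align}\label{filter}
dq=(p-2\nu q)dt+\sigma d\boldsymbol\beta,\qquad dp=-2\nu^2q\,dt+\nu\sigma d\boldsymbol\beta .
\end{align}
Then $G_{q(t),p(t)}$ is, up to a phase, the normalized solution with datum $G_{q_0,p_0}$, and
\begin{align*}
\sup_{t\ge1}e^{\theta t}\,\dd_{q(t),p(t)}(\psi(t))<\infty,\qquad\QQ\text{-a.s.}
\end{align*}
If $x=G_{q_1,p_1}$ with $(q_1,p_1)\ne(q_0,p_0)$, this distance is of exact order $e^{-\nu t}$. Hence the exponent $\theta$ in $(iii)$ is optimal for all $\lambda\ge0$.
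\end{theorem}

By $(iii)$, an observer who knows nothing about $x$ recovers the whole wave function by solving $2d$ linear equations driven by the record.

The second theorem allows further noise and a potential. Its part $(ii)$ covers every noise considered in \cite{BRZ17}, of any size, once an arbitrarily weak position measurement is added.

\begin{theorem}\label{gen}
Assume {\rm(H)} and let $x\in H\setminus\{0\}$.

$(i)$ For every $\ve_0>0$ there is $C=C(d,\lambda,\kappa,\ve_0)$ such that, if $\ve\le\ve_0$ and $t\ge1$,
\begin{align*}
\EE\,\dd_{m(t),v(t)}(\psi(t))^2&+\EE\Big|\big[m-\sigma\bB\big]_t^{t+1}-\int_t^{t+1}v\,ds\Big|^2\\
&+\EE\Big|\big[v-\nu\sigma\bB\big]_t^{t+1}+\int_t^{t+1}\nabla V(m)\,ds\Big|^2\le C(e^{-\theta t}+\ve^2).
\end{align*}

$(ii)$ Suppose that $V=0$ and that $\nabla e_j(\xi)\to0$ as $|\xi|\to\infty$ for $j>d$. Then
$$\lim_{t\to\infty}\EE\,\dd_{m(t),v(t)}(\psi(t))^2=0,$$
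and $(t^{-3/2}m(t),t^{-1/2}v(t))$ converges in law to $\nu\sigma(\int_0^1\bB\,ds,\bB(1))$.
\end{theorem}

Part $(i)$ gives Newton's law with a Brownian force, for all data and with an error that does not grow in time. For \eqref{det} with a potential, the soliton dynamics of \cite{AS18} concerns Gausson data on bounded semiclassical time intervals.

\begin{remark}\rm
Let $\lambda>0$ and $\kappa\to0$. Then $a\to2\lambda$ and $\nu\sim\kappa/(2\lambda)$, so $G$ tends to the Gausson of \eqref{det}. The momentum diffusion coefficient is $\nu^2\sigma^2\sim\kappa^3/(2\lambda)^4$, compared with $\kappa$ when $\lambda=0$. The nonlinearity therefore suppresses the heating caused by a weak measurement. Note also that $\theta$ does not depend on $d$.

The large time statements concern $\QQ$, and we make no claim about them under $\PP$. We do not know whether the exponent in Theorem \ref{main}$(iii)$ is optimal for $\lambda<0$.
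\end{remark}

Section \ref{S2} derives the equations for the moments of the normalized state. Section \ref{S3} contains the uniform regularization estimate, the proof of Proposition \ref{wp}, and the dissipation identity. The two theorems are proved in Section \ref{S4}. The construction of solutions with data in $\Sigma$ and the justification of It\^o's formula are in the Appendix. The letters $c,C$ stand for positive constants that never depend on $x$, unless the contrary is clear in the Appendix.

\section{Normalized equation}\label{S2}

For a continuous process $F$ on $[s,\infty)$, we write $\cD_\PP F=b$ if $F-F(s)-\int_s^\cdot b$ is a $\PP$-local martingale. We write $\cD F=b$ for the same property under $\QQ$. If $F,f,g\ge0$ and $\cD F\le-f+g$, then localization and Fatou's lemma give
\begin{align}\label{fatou}
\EE\Big[F(t)+\int_s^tf\,\Big|\,\F_s\Big]\le F(s)+\EE\Big[\int_s^tg\,\Big|\,\F_s\Big].
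\end{align}

A {\it regular solution on $[s,\infty)$} is a continuous $H$-valued adapted process that is a.s.\ locally bounded in $\Sigma$ on $[s,\infty)$ and satisfies \eqref{eq} there. Put $\rho=|X|^2$ and $J=\im(\bar X\nabla X)$. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{bal}
A regular solution is a.s.\ continuous in $\Sigma$, and
\begin{align}
dM&=2\sum_j\Big(\int r_j\rho\Big)d\beta_j,\label{b0}\\
d\int\xi\rho&=\Big(\int J\Big)dt+2\sum_j\Big(\int\xi r_j\rho\Big)d\beta_j,\label{b1}\\
d\int J&=-\Big(\int\rho\nabla V\Big)dt+\sum_j\Big(\int2r_jJ+\rho\nabla\im\phi_j\Big)d\beta_j .\label{b2}
\end{align}
Moreover,
\begin{align}
\cD_\PP\int|\xi|^2\rho&=2\int\xi\cdot J,\label{b3}\\
\cD_\PP\int\xi\cdot J&=|\nabla X|_2^2-\lambda dM-\int\rho\,\xi\cdot\nabla V,\label{b4}\\
\cD_\PP\Big(\tfrac12|\nabla X|_2^2-\lambda\int\rho\log\rho\Big)&=-\int J\cdot\nabla V+\sum_j\int\big(\tfrac12|\nabla\phi_j|^2-2\lambda r_j^2\big)\rho .\label{b5}
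\end{align}
In \eqref{b4}, $\lambda dM$ is the product of $\lambda$, the dimension and the mass.
\end{lemma}

\begin{lemma}\label{reg}
$(i)$ Every $\F_s$-measurable $\Sigma$-valued datum has a regular solution on $[s,\infty)$. If $s=0$ and the datum is deterministic, then $M$ is a martingale.

$(ii)$ Any two regular solutions satisfy $\cD_\PP|X-X'|_2^2\le4|\lambda|\,|X-X'|_2^2$.
\end{lemma}

By \eqref{b0}, the mass of a regular solution is a stochastic exponential, so it stays positive if it starts positive.

Let $X$ be a solution for which $M$ is a positive martingale. At this stage this covers $x\in\Sigma\setminus\{0\}$, and in that case all formulas below hold down to $t=0$. With $J_\psi=\im(\bar\psi\nabla\psi)$, define
\begin{align*}
R&=\la|\xi-m|^2\ra,& Z&=\int(\xi-m)\cdot J_\psi,\\
P&=|(\nabla-iv)\psi|_2^2,& S&=\int|\psi|^2\log|\psi|^2,\\
\alpha_j&=2\la(\xi-m)r_j\ra,&\gamma_j&=2\int(r_j-\la r_j\ra)J_\psi+\la\nabla\im\phi_j\ra .
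\end{align*}
Let $\bu_1,\dots,\bu_d$ be the canonical basis of $\R^d$, and set $\bu_j=0$ for $j>d$. Then
\begin{align}\label{tr}
\sum_j\alpha_j\cdot\bu_j=2\sqrt\kappa\,R,\qquad\sum_j\gamma_j\cdot\bu_j=2\sqrt\kappa\,Z,\qquad\sum_j|\alpha_j|^2\ge\frac{4\kappa}dR^2 .
\end{align}

The process $1/M$ is a $\QQ$-local martingale, and so is the quotient of any $\PP$-local martingale by $M$. Hence $\cD(F/M)=(\cD_\PP F)/M$. Also $\cD\log M=2\sum_j\la r_j\ra^2$ and $S=M^{-1}\int\rho\log\rho-\log M$. Lemma \ref{bal} and It\^o's formula therefore give
\begin{align}\label{mv}
dm=v\,dt+\sum_j\alpha_jdB_j,\qquad dv=-\la\nabla V\ra dt+\sum_j\gamma_jdB_j,
\end{align}
and, with $\Var r_j=\la r_j^2\ra-\la r_j\ra^2$,
\begin{align}
\cD R&=2Z-\sum_j|\alpha_j|^2,\label{R}\\
\cD Z&=P-\lambda d-\la(\xi-m)\cdot\nabla V\ra-\sum_j\alpha_j\cdot\gamma_j,\label{Z}\\
\cD\big(\tfrac12P-\lambda S\big)&=-\int(J_\psi-v|\psi|^2)\cdot\nabla V+\sum_j\Big(\tfrac12\la|\nabla\phi_j|^2\ra-\tfrac12|\gamma_j|^2-2\lambda\Var r_j\Big).\label{P}
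\end{align}

We combine these with a parameter $k\ge0$. Set
\begin{align*}
&w_k=(\nabla-iv-ik(\xi-m))\psi,\qquad P_k=|w_k|_2^2=P-2kZ+k^2R,\\
&\Phi_k=\tfrac12(P_k+k^2R)-\lambda S=\tfrac12P-kZ+k^2R-\lambda S .
\end{align*}

\begin{proposition}\label{Phi}
For each fixed $k\ge0$,
\begin{align}\label{dPhi}
\cD\Phi_k=&-kP_k+(k^3-2\lambda\kappa)R+d\Big(\lambda k+\frac\kappa2\Big)\nonumber\\
&-\frac12\sum_j\big(|\gamma_j-k\alpha_j|^2+k^2|\alpha_j|^2\big)+\Xi_k,
\end{align}
where
\begin{align*}
\Xi_k=-\int\im(\bar\psi w_k)\cdot(\nabla V-\nabla V(m))+\sum_{j>d}\Big(\tfrac12\la|\nabla\phi_j|^2\ra-2\lambda\Var r_j\Big).
\end{align*}
Moreover, $|\Xi_k|\le\ve\sqrt{P_kR}+C\ve^2(1+R)$.
\end{proposition}

\pf Add \eqref{P}, $-k$ times \eqref{Z} and $k^2$ times \eqref{R}, and use $-kP+2k^2Z=-kP_k+k^3R$. For $j\le d$ we have $\sum|\nabla\phi_j|^2=\kappa d$ and $\sum\Var r_j=\kappa R$. The terms containing $V$ add up to $-\int\im(\bar\psi w_k)\cdot\nabla V$. Here $\nabla V(m)$ may be subtracted because $\int\bar\psi w_k=0$. The bound follows from the Cauchy--Schwarz inequality and $\Var r_j\le|\nabla\phi_j|_{L^\infty}^2R$. \qed

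\section{Uniform estimates}\label{S3}

Let $g=(b/\pi)^{d/2}e^{-b|\xi-m|^2}$ with $b>0$. Gross's inequality \cite{G75} states that
$$0\le\int f^2\log f^2\,g\,d\xi\le\frac1b\int|\nabla f|^2g\,d\xi\qquad\text{whenever }\int f^2g\,d\xi=1.$$
Take $f=|\psi|/\sqrt g$. Then $|\nabla f|\sqrt g\le|w_k+b(\xi-m)\psi|$, and we obtain, for all $b>0$ and $k\geq0$,
\begin{align}\label{lsi}
0\le S+bR-\frac d2\log\frac b\pi\le\frac1b\big|w_k+b(\xi-m)\psi\big|_2^2=\frac1b\big(P_k+b^2R-bd\big).
\end{align}

\subsection{Regularization by the measurement}

\begin{proposition}\label{smooth}
Let $X$ be as in Section \ref{S2}, with $\ve\le\ve_0$. Let $s>0$, or $s=0$ if $x\in\Sigma$. Then
\begin{align*}
\EE\big[(P+R)(s+h)\,\big|\,\F_s\big]\le C(d,\lambda,\kappa,\ve_0)\,h^{-3},\qquad0<h\le1 .
\end{align*}
\end{proposition}

\pf Let $k\ge1$ and $N_k=P_k+k^2R$, so that $P+R\le3N_k$. Use the left inequality in \eqref{lsi} with $b$ small, and the right one with $b$ large and $k=0$. They give a constant $c_0$ with $|\lambda S|\le\frac1{12}(P+R)+c_0$. Hence
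\begin{align}\label{equiv}
\tfrac14N_k\le\Phi_k+c_0\le\tfrac34N_k+2c_0 .
\end{align}
We have $|\Xi_k|\le\frac1{10}kN_k+C(1+R)$. By \eqref{dPhi} and \eqref{tr},
\begin{align*}
\cD\Phi_k\le-\tfrac9{10}kN_k+Ck^3R+Ck-\frac{2\kappa}dk^2R^2\le-\tfrac9{10}kN_k+Ck^4 .
\end{align*}
Furthermore $|Z-kR|\le\sqrt{P_kR}$, so
$$|\partial_k\Phi_k|=|kR-(Z-kR)|\le\frac{3N_k}{2k}.$$

Fix $h_0\in(0,1]$. At time $s+h$ choose $k=10/(h+h_0)$, so that $|k'|=k^2/10$, and put $\Psi=\Phi_k+c_0$. The last two displays and \eqref{equiv} yield
\begin{align*}
\cD\Psi\le-\tfrac34kN_k+Ck^4\le-k\Psi+Ck^4 .
\end{align*}
Thus $\cD\big((h+h_0)^{10}\Psi\big)\le C(h+h_0)^6$, and by \eqref{fatou},
\begin{align*}
\tfrac1{12}(h+h_0)^{10}\,\EE\big[(P+R)(s+h)\,\big|\,\F_s\big]\le h_0^{10}\big(\Phi_{10/h_0}(s)+c_0\big)+C(h+h_0)^7 .
\end{align*}
Since $\Phi_k(s)$ is a polynomial of degree two in $k$, the first term on the right tends to zero as $h_0\to0$. \qed

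\noindent{\bf Proof of Proposition \ref{wp}.} Let $X,X'$ be two solutions. By Lemma \ref{reg}$(ii)$, $e^{-4|\lambda|t}|X-X'|_2^2$ is a nonnegative local supermartingale on $[s,\infty)$ for each $s>0$. Its value at $s$ tends to zero as $s\to0$. The maximal inequality gives $X=X'$.

For existence, take $x_l\in\Sigma\setminus\{0\}$ with $x_l\to x$ in $H$, and let $X_l$ be the regular solutions with these data. By Lemma \ref{reg}$(ii)$, they converge to a continuous $H$-valued adapted process $X$. The convergence holds locally uniformly in probability, and in $L^2(\PP;H)$ at each time. In particular $M$ is a martingale.

Fix $s\in(0,1]$. Proposition \ref{smooth} says that the $\PP$-expectation of $M_l(P_l+R_l)(s)$ is at most $Cs^{-3}|x_l|_2^2$, where in this paragraph the index $l$ refers to $X_l$. By Fatou's lemma, a.s.\ on $\{X(s)\ne0\}$ there is a subsequence along which $\psi_l(s)\to\psi(s)$ in $H$ and $(P_l+R_l)(s)$ is bounded. The centres $m_l(s),v_l(s)$ are then bounded. Otherwise, by Chebyshev's inequality, the mass of $\psi_l(s)$ or of its Fourier transform would escape to infinity. Hence $X(s)\in\Sigma$ a.s.

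Let $\tilde X$ be the regular solution on $[s,\infty)$ starting from $X(s)$. Lemma \ref{reg}$(ii)$ shows that $X_l\to\tilde X$ there, so $X=\tilde X$. Thus $X$ is a solution, and it is continuous in $\Sigma$ for $t>0$. Finally, $M$ is positive near $t=0$ by continuity, and it stays positive by \eqref{b0}. \qed

The quadratic variation $4\sum_j\int_0^t\la r_j\ra^2ds$ of $\log M$ is finite, so the $B_j$ are well defined from time zero. Everything above now applies to all $x\in H\setminus\{0\}$.

\subsection{The dissipation identity}

The operator $\nabla-iv+(a-i\nu)(\xi-m)$ annihilates $G_{m,v}$. We apply it to $\psi$ and set
\begin{align*}
w&=w_\nu+a(\xi-m)\psi,\qquad D=|w|_2^2=P_\nu+a^2R-ad,\\
\cE&=\frac12D-\lambda\int|\psi|^2\log\frac{|\psi|^2}{|G_{m,v}|^2}\,d\xi,\\
\cI&=\frac12\sum_{j=1}^n\Big(|\gamma_j-\nu\alpha_j|^2+\nu^2|\alpha_j-\sigma\bu_j|^2\Big).
\end{align*}

\begin{proposition}\label{key}
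We have
\begin{align}\label{coer}
\tfrac12\min\{1,\nu^2/a^2\}\,D\le\cE\le\tfrac12\max\{1,\nu^2/a^2\}\,D,
\end{align}
and in particular $\nu D\ge2\theta\cE$. Moreover,
\begin{align}\label{id}
\cD\cE=-\nu D-\cI+\Xi_\nu .
\end{align}
\end{proposition}

\pf The relative entropy in $\cE$ equals $S+aR-\frac d2\log\frac a\pi$. By \eqref{lsi} it lies in $[0,D/a]$. So $\cE$ lies between $\frac12D$ and $(\frac12-\frac\lambda a)D=\frac{\nu^2}{2a^2}D$. This is \eqref{coer}.

Since $\frac12a^2-\lambda a=\frac12\nu^2$, the difference $\cE-\Phi_\nu$ is constant. By \eqref{tr} and the relations $\sigma\sqrt\kappa=\nu$ and $\sigma^2=\nu/a$,
\begin{align*}
\frac12\sum_j\big(|\gamma_j-\nu\alpha_j|^2+\nu^2|\alpha_j|^2\big)=\cI+2\nu^3R-\frac{\nu^3d}{2a}.
\end{align*}
Insert this, $P_\nu=D-a^2R+ad$ and $\kappa=a\nu$ into \eqref{dPhi} with $k=\nu$. The result is
\begin{align*}
\cD\cE=-\nu D-\cI+\Xi_\nu+\nu\big(a^2-2\lambda a-\nu^2\big)\Big(R-\frac d{2a}\Big).
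\end{align*}
The last term vanishes by \eqref{par}. \qed

We shall also use the following consequences of the definitions and of \eqref{tr}:
\begin{align}\label{aux}
&1+D\asymp1+P+R,\qquad R\le C(1+\sqrt\cI),\nonumber\\
&\sum_j\big(|\alpha_j-\sigma\bu_j|^2+|\gamma_j-\nu\sigma\bu_j|^2\big)\le C\cI .
\end{align}
Here $\asymp$ means comparability with constants depending on $d,\lambda,\kappa$. Together with Proposition \ref{smooth}, \eqref{aux} gives
\begin{align}\label{start}
\EE\big[\cE(s+\tfrac12)\,\big|\,\F_s\big]\le C,\qquad s>0 .
\end{align}

\begin{lemma}\label{dist}
Let $q,p\in\R^d$, $\delta=m-q$ and $\eta=v-p-\nu\delta$. Then
$$\dd_{q,p}(\psi)^2\asymp\cE+|\delta|^2+|\eta|^2 .$$
\end{lemma}

\pf Let $u=e^{-ip\cdot\xi-i\nu|\xi|^2/2}\psi(\cdot+q)$. Since $\int\bar\psi w=0$,
\begin{align*}
|(\nabla+a\xi)u|_2^2=|w+(a\delta+i\eta)\psi|_2^2=D+a^2|\delta|^2+|\eta|^2 .
\end{align*}
The left side is the quadratic form of $-\Delta+a^2|\xi|^2-ad$. This operator has kernel spanned by $|G|$ and spectral gap $2a$. Write $u=z|G|+u^\perp$ with $u^\perp$ orthogonal to $|G|$ in $H$. The form is then comparable to $\|u^\perp\|_\Sigma^2$. Because $0\le1-|z|\le|u^\perp|_2^2\le|u^\perp|_2$, it is also comparable to $\min_\vartheta\|u-e^{i\vartheta}|G|\,\|_\Sigma^2$. Multiplication by $e^{i\nu|\xi|^2/2}$ is an isomorphism of $\Sigma$, so \eqref{coer} completes the proof. \qed

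\section{Proof of Theorems \ref{main} and \ref{gen}}\label{S4}

\noindent{\bf Proof of Theorem \ref{main}.} Here $\Xi_\nu=0$, so $\cD\cE\le-2\theta\cE-\cI$. By \eqref{start}, $e^{2\theta t}\cE(t)$ is a nonnegative supermartingale on $[1,\infty)$ with expectation at most $C$. Part $(i)$ follows from the maximal inequality and Lemma \ref{dist}.

By \eqref{fatou},
$$\EE\int_t^\infty\cI\,ds\le\EE\,\cE(t)\le Ce^{-2\theta t}.$$
By \eqref{mv}, $d(v-\nu\sigma\bB)=\sum_j(\gamma_j-\nu\sigma\bu_j)dB_j$. In view of \eqref{aux}, $v-\nu\sigma\bB$ converges to some $v_\infty$, with the error stated in $(ii)$. Next, the process $m(t)-tv_\infty-\sigma\bB(t)-\nu\sigma\int_0^t\bB\,ds$ has the increments
\begin{align*}
\int_t^T(v-v_\infty-\nu\sigma\bB)\,ds+\sum_j\int_t^T(\alpha_j-\sigma\bu_j)\,dB_j .
\end{align*}
Their $L^2(\QQ)$ norm is at most $Ce^{-\theta t}$, uniformly in $T$. This proves $(ii)$.

For $(iii)$, let $\delta,\eta$ be as in Lemma \ref{dist}. We have $\sigma d\boldsymbol\beta=\sigma d\bB+2\nu m\,dt$, so \eqref{filter} and \eqref{mv} give
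\begin{align}\label{de}
d\delta&=(\eta-\nu\delta)dt+\sum_j(\alpha_j-\sigma\bu_j)dB_j,\nonumber\\
d\eta&=-(\nu^2\delta+\nu\eta)dt+\sum_j(\gamma_j-\nu\alpha_j)dB_j .
\end{align}
Thus $\cN=\frac12(|\eta|^2+\nu^2|\delta|^2)$ satisfies $\cD\cN=-2\nu\cN+\cI$. The term $\cI$ cancels against the one in \eqref{id}:
\begin{align*}
\cD(\cE+\cN)=-\nu D-2\nu\cN\le-2\theta(\cE+\cN).
\end{align*}
So $e^{2\theta t}(\cE+\cN)$ is a nonnegative local supermartingale on $[1,\infty)$, and it is a.s.\ bounded. Lemma \ref{dist} gives the asserted convergence.

Finally, let $x=G_{q_1,p_1}$. Then $\cE(0)=0$, and \eqref{fatou} shows that $\cE\equiv0$ and $\cI=0$ a.e. The stochastic integrals in \eqref{de} vanish, so $\cN(t)=e^{-2\nu t}\cN(0)$. By Lemma \ref{dist},
$$\dd_{q(t),p(t)}(\psi(t))^2\asymp e^{-2\nu t}\cN(0).$$
Since $\cN(0)=0$ exactly when $(q_1,p_1)=(q_0,p_0)$, both remaining assertions follow. \qed

\noindent{\bf Proof of Theorem \ref{gen}$(i)$.} We have $\im(\bar\psi w_\nu)=\im(\bar\psi w)$, so $P_\nu$ may be replaced by $D$ in the bound for $\Xi_\nu$. With \eqref{aux} and $\ve\le\ve_0$, this gives
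\begin{align*}
|\Xi_\nu|\le\frac\nu2D+C\ve^2(1+R)\le\frac\nu2D+\frac12\cI+C\ve^2 .
\end{align*}
Hence $\cD\cE\le-\theta\cE-\frac12\cI+C\ve^2$. By \eqref{fatou} and \eqref{start},
\begin{align}\label{cond}
\EE\Big[\cE(t)+\int_t^{t+1}\cI\,\Big|\,\F_s\Big]\le C\big(e^{-\theta(t-s)}+\ve^2\big),\qquad s>0,\ t\ge s+\tfrac12 .
\end{align}
Take $s=\frac12$. The assertion follows from Lemma \ref{dist}, \eqref{mv}, \eqref{aux} and the bound $|\la\nabla V\ra-\nabla V(m)|^2\le\ve^2R$. \qed

\noindent{\bf Proof of Theorem \ref{gen}$(ii)$.} We show that the measurement drives the soliton out of the region where the additional noise acts. By \eqref{cond} and \eqref{aux},
\begin{align}\label{bd}
\EE\Big[(P+R)(t)+\int_t^{t+1}\sum_j(|\alpha_j|^2+|\gamma_j|^2)\,\Big|\,\F_s\Big]\le C,\qquad s>0,\ t\ge s+\tfrac12 .
\end{align}

{\it Step 1.} We claim that for every $K>0$,
\begin{align}\label{vesc}
\lim_{T\to\infty}\frac1T\int_1^T\QQ(|v(s)|\le K)\,ds=0 .
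\end{align}
Heisenberg's inequality $PR\ge d^2/4$, Jensen's inequality and \eqref{bd} give $\EE[R(t)^2|\F_s]\ge c$ for $t\ge s+1$. By \eqref{R} and \eqref{tr}, $\cD R\le2|Z|-\frac{4\kappa}dR^2$. Put $A_s=\int_{s+1}^{s+1+l}|Z|\,dt$. Then \eqref{fatou} yields $2\EE[A_s|\F_s]\ge cl-C$. We fix $l$ so large that $\EE[A_s|\F_s]\ge1$.

By \eqref{tr} and \eqref{bd}, $\EE[A_s^2|\F_s]\le C$. The Paley--Zygmund inequality gives $\QQ(A_s\ge\frac12|\F_s)\ge c$. On the event $\{A_s\ge\frac12\}$ we have $\int_s^{s+1+l}\sum_j|\gamma_j|^2dt\ge c$, again by \eqref{tr}.

Since $V=0$, the increments of $v$ are those of a square integrable martingale. For $s\ge1$, Doob's inequality shows that $|v-v(s)|\le K$ on $[s,s+1+l]$, except on an event of probability at most $CK^{-2}$. Consequently,
\begin{align*}
\QQ(|v(s)|\le K)\le\frac C{K^2}+C\,\EE\int_s^{s+1+l}1_{\{|v|\le2K\}}\sum_j|\gamma_j|^2dt .
\end{align*}
On the other hand, It\^o's formula for the strictly convex Lipschitz function $(1+|v|^2)^{1/2}$ gives
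\begin{align*}
\EE\int_1^T1_{\{|v|\le2K\}}\sum_j|\gamma_j|^2dt\le C_K\,\EE|v(T)-v(1)|\le C_K\sqrt T .
\end{align*}
So the upper limit in \eqref{vesc} is at most $CK^{-2}$. It is also nondecreasing in $K$, and therefore it is zero.

{\it Step 2.} Let $y_s=\sup_{0\le h\le1}|m(s+h)-m(s)-hv(s)|$. By \eqref{mv} and \eqref{bd}, $\EE y_s\le C$ for $s\ge1$. For $b>0$, the set of $h\in[0,1]$ with $|m(s+h)|\le b$ has measure at most $2(b+y_s)/|v(s)|$. Hence
\begin{align*}
\int_s^{s+1}\QQ(|m(t)|\le b)\,dt\le\QQ(|v(s)|\le K)+\frac{C(b+1)}K .
\end{align*}
Average in $s$, use \eqref{vesc}, and let $K\to\infty$. We obtain, for every $b$,
\begin{align}\label{mesc}
\lim_{T\to\infty}\frac1T\int_1^T\QQ(|m(t)|\le b)\,dt=0 .
\end{align}

{\it Step 3.} For $j>d$ we have
\begin{align*}
\la|\nabla\phi_j|^2\ra&\le\sup_{|\xi|\ge|m|/2}|\nabla\phi_j(\xi)|^2+\ve^2\min\Big\{1,\frac{4R}{|m|^2}\Big\},\\
\Var r_j&\le R\,\sup_{\xi\ne m}\frac{|\phi_j(\xi)-\phi_j(m)|^2}{|\xi-m|^2}.
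\end{align*}
Both suprema tend to zero as $|m|\to\infty$. For the second one, note that a segment starting at $m$, with $|m|>b$, has at most the fraction $2b/(|m|-b)$ of its length in the ball $\{|\xi|\le b\}$. Thus $|\Xi_\nu|\le\omega(m)(1+R)$ for a bounded function $\omega\geq0$ that vanishes at infinity. By \eqref{id} and \eqref{aux},
\begin{align}\label{last}
\cD\cE\le-2\theta\cE-\tfrac12\cI+C\omega(m).
\end{align}

Now \eqref{mesc} and \eqref{fatou} give $\EE\int_1^T\cI\,dt=o(T)$. By \eqref{mv} and \eqref{aux},
$$\EE\big|[v-\nu\sigma\bB]_1^T\big|^2=o(T),\qquad\EE\Big|m(T)-m(1)-\int_1^Tv\,dt\Big|^2=O(T).$$
Brownian scaling yields the asserted convergence in law. The limit has a density, so $|m(t)|\to\infty$ in probability and $\EE\,\omega(m(t))\to0$. Returning to \eqref{last},
\begin{align*}
\EE\,\cE(T)\le Ce^{-2\theta T}+C\int_1^Te^{-2\theta(T-t)}\EE\,\omega(m(t))\,dt\longrightarrow0 .
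\end{align*}
Lemma \ref{dist} concludes the proof. \qed

\section{Appendix}

In this section all probabilities are taken under $\PP$. We collect three tools.

\smallskip
{\it Elementary bounds.} For small $\epsilon>0$, the H\"older and Sobolev inequalities show that $|u|^{1\pm\epsilon}$ is bounded in $L^2$ when $u$ is bounded in $\Sigma$. So are $u\log|u|^2$ and $u(\log|u|^2)^2$. Next, $|\log|z|-\log|z'||\le|z-z'|/\min\{|z|,|z'|\}$ and $|\im\bar zz'|\le\min\{|z|,|z'|\}|z-z'|$. Hence
\begin{align}\label{ch}
\big|\log|z|^2-\log|z'|^2\big|\,|\im\bar zz'|&\le2|z-z'|^2,\nonumber\\
\big|\log|z|^2-\log|z'|^2\big|\,|zz'|&\le2(|z|+|z'|)|z-z'|,
\end{align}
where the left sides are zero if $zz'=0$. The first inequality is due to Cazenave and Haraux \cite{CH80}.

\smallskip
{\it Localization and limits.} The norm $\|\cdot\|_\Sigma$ is lower semicontinuous on $H$. So we may stop a regular solution at the first time its norm exceeds $K$, and assume $\|X\|_\Sigma\le K$ on $[s,T]$. We then use the following principle.
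\begin{itemize}
\item[$(*)$] Let $F_h$ be continuous with $\cD_\PP F_h=b_h$, where $F_h$ and $b_h$ are uniformly bounded. If $F_h\to F$ and $b_h\to b$ at every $(t,\omega)$, then $F$ is a.s.\ continuous and $\cD_\PP F=b$.
\end{itemize}
Indeed, the bounded martingales $F_h-\int b_h$ converge in $L^2$ at time $T$. By Doob's inequality they converge uniformly in probability.

\smallskip
{\it A formula for pairs.} The {\it truncated equation} of order $l\geq1$ is \eqref{eq} with $V$, $e_j$ and $\log$ replaced by
$$\zeta(\xi/l)V,\qquad\zeta(\xi/l)e_j,\qquad L_l=l\tanh(l^{-1}\log).$$
Here $\zeta\in C_c^\infty$ equals $1$ on the unit ball, and $\mu$ is modified accordingly. The function $L_l$ is a smooth $1$-Lipschitz function of $\log$, so \eqref{ch} holds for it too. Also $|L_l-\log|\le l^{-1}(\log)^2$.

Let $X,X'$ be regular solutions of \eqref{eq}, of a spatial translate of it, or of a truncated equation. Write $U=V-\lambda\log|X|^2$, or its truncated analogue, for the total potential of $X$. Write $U',\phi_j'$ for the coefficients of $X'$. Note that $\bar\phi_j\phi_j'$ is real. Let $\chi$ be real, bounded and Lipschitz. Apply It\^o's formula for the square of the norm in $\Sigma\subset H\subset\Sigma'$ \cite[Theorem 4.2.5]{PR07}, in polarized form, to $\chi X$ and $X'$. It gives
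\begin{align}\label{pair}
d\int\chi\bar XX'=&\int\frac i2\nabla\chi\cdot\big(X'\nabla\bar X-\bar X\nabla X'\big)d\xi\,dt\nonumber\\
&+\int\chi\Big(i(U-U')-\frac12\sum_j|\phi_j-\phi_j'|^2\Big)\bar XX'd\xi\,dt\nonumber\\
&+\sum_j\int\chi(\bar\phi_j+\phi_j')\bar XX'd\xi\,d\beta_j .
\end{align}
Consequently $Y=X-X'$ satisfies
\begin{align}\label{diff}
\cD_\PP\int\chi|Y|^2=\int\Big(&\nabla\chi\cdot\im(\bar Y\nabla Y)+2\chi(U-U')\im(\bar XX')\nonumber\\
&+\chi\sum_j|\phi_j-\phi_j'|^2\re(\bar XX')\Big)d\xi .
\end{align}

\noindent{\bf Proof of Lemma \ref{bal}.} We localize as above.

{\it Moments of the density.} Take $X'=X$ in \eqref{pair}, and let $\chi$ be $1$, a truncation of $\xi_k$, or $\min\{|\xi|^2,1/h\}$. Removing the truncations gives \eqref{b0}, \eqref{b1} and, by $(*)$, \eqref{b3}. It also shows that $|\xi X|_2$ is continuous.

{\it Kinetic energy.} Take $X'=X^h:=X(\cdot+h\bu_k)$, and denote translated coefficients in the same way. Put $\partial_k^hX=(X^h-X)/h$, which converges to $\partial_kX$ in $L^2$. Take $\chi=1$ in \eqref{diff} and divide by $h^2$. By \eqref{ch} and (H), the integrand is bounded by
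$$C\big(|\partial_k^hX|^2+(1+|\xi|)|X||\partial_k^hX|+|X||X^h|\big),$$
which converges in $L^1(\R^d)$. The integrand itself converges a.e.\ along subsequences, and it vanishes where $X=0$. Generalized dominated convergence and $(*)$ show that $|\nabla X|_2$ is continuous and that
\begin{align}\label{kin}
\cD_\PP|\nabla X|_2^2=\int\Big(-2J\cdot\nabla V+2\lambda\frac{J\cdot\nabla\rho}\rho+\sum_j|\nabla\phi_j|^2\rho\Big)d\xi .
\end{align}
The quotient is understood to be zero where $\rho=0$, and it is bounded by $2|\nabla X|^2$. Since $X$ is continuous in $H$ and $\|X\|_\Sigma$ is continuous, $X$ is continuous in $\Sigma$.

The argument so far applies also to the truncated equations. For them the quotient in \eqref{kin} acquires a factor between $0$ and $1$. The truncated coefficients satisfy $|\nabla V|\le C(1+|\xi|)$ and $|\nabla\phi_j|\le C$, uniformly in $l$. Thus, for \eqref{eq} and for all its truncations,
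\begin{align}\label{gron}
\cD_\PP\|X\|_\Sigma^2\le C\|X\|_\Sigma^2 .
\end{align}

{\it Momentum and virial.} Keep $X'=X^h$. Since $|V-V^h|\le Ch(1+|\xi|)$ and $|\phi_j-\phi_j^h|\le Ch$, a cut-off argument extends \eqref{pair} to $\chi=\xi_k$. For $\chi\in\{1,\xi_k\}$, take the imaginary part of \eqref{pair}, divide by $h$, and let $h\to0$.

The quantity $h^{-1}\im\int\chi\bar XX^h$ tends to $\int\chi J_k$. The first drift term vanishes for $\chi=1$. For $\chi=\xi_k$ it equals $\re\int\partial_k^hX\,\partial_k\bar X$ after an integration by parts, and so it tends to $|\partial_kX|_2^2$. By the second inequality in \eqref{ch} and generalized dominated convergence, the term with $U-U^h$ tends to
$$-\int\chi\rho\,\partial_kV+\lambda\int\chi\,\partial_k\rho .$$
The term with $|\phi_j-\phi_j^h|^2$ tends to zero. For $\chi=1$, the coefficient of $d\beta_j$ converges boundedly to $\int(2r_jJ_k+\rho\,\partial_k\im\phi_j)$. This proves \eqref{b2}. Summing over $k$ and using $(*)$ proves \eqref{b4}.

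{\it Entropy.} Let the subscript $h$ denote convolution with a standard mollifier. By \eqref{pair} with $X'=X$,
$$d\rho_h=-\operatorname{div}J_h\,dt+2\sum_j(r_j\rho)_h\,d\beta_j$$
in the Sobolev space $H^d(\R^d;\R)$. For $0<\delta\le1$ let $f_\delta(r)=\int_0^r(1+\log(\delta+r'))\,dr'$. The function $f_\delta(r)-f_\delta'(0)r$ vanishes to second order at $0$. After a smooth extension to $r<0$, its integral over $\R^d$ defines a smooth functional on $H^d$. Since $\int\rho_h=M$, It\^o's formula gives
\begin{align*}
\cD_\PP\int f_\delta(\rho_h)=\int\frac{\nabla\rho_h\cdot J_h+2\sum_j((r_j\rho)_h)^2}{\delta+\rho_h}\,d\xi .
\end{align*}
By the Cauchy--Schwarz inequality, the integrand is bounded by $2(|\nabla X|^2)_h+2\sum_j(r_j^2\rho)_h$, which converges in $L^1$. Moreover $|f_\delta(r)|\le C(r^{1-\epsilon}+r^{1+\epsilon})$, uniformly in $\delta$. Apply $(*)$ as $h\to0$ and then as $\delta\to0$. We obtain
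\begin{align*}
\cD_\PP\int\rho\log\rho=\int\Big(\frac{J\cdot\nabla\rho}\rho+2\sum_jr_j^2\rho\Big)d\xi .
\end{align*}
Together with \eqref{kin}, this is \eqref{b5}. \qed

\noindent{\bf Proof of Lemma \ref{reg}.} Part $(ii)$ follows from \eqref{diff} with $\chi=1$ and from \eqref{ch}.

For $(i)$, by partitioning the probability space we may assume that the datum is bounded in $\Sigma$. The coefficients of the truncated equation are globally Lipschitz on $H$ and have linear growth on $\Sigma$. Also, $e^{it\Delta/2}$ is a $C_0$-group on both spaces. Hence the Picard iterates of the mild equation converge in $L^2(\PP;C([s,T];H))$ and stay bounded in $L^2(\PP;L^\infty(s,T;\Sigma))$. Their limit $X_l$ is a regular solution of the truncated equation. By \eqref{gron} and the maximal inequality,
\begin{align}\label{tight}
\PP\Big(\sup_{[s,T]}\|X_l\|_\Sigma>K\Big)\le C_TK^{-2},\qquad\text{uniformly in }l .
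\end{align}

Let $l\le l'$ and $Y=X_l-X_{l'}$, and stop when either norm exceeds $K$. Choose $0\le\chi\le1$ supported in $\{|\xi|\le l\}$, equal to $1$ on $\{|\xi|\le l/2\}$, with $|\nabla\chi|\le C/l$. The two potentials and the two noises agree on the support of $\chi$. By \eqref{diff}, \eqref{ch} and $|L_l-L_{l'}|\le2l^{-1}(\log)^2$,
\begin{align*}
\cD_\PP\int\chi|Y|^2\le4|\lambda|\int\chi|Y|^2+\frac{C_K}l .
\end{align*}
Also $\int(1-\chi)|Y|^2\le C_Kl^{-2}$. The maximal inequality and \eqref{tight} show that $(X_l)$ is Cauchy in probability in $C([s,T];H)$. The limit $X$ satisfies \eqref{tight}, by lower semicontinuity. Testing against $C_c^\infty$ functions, we can pass to the limit in every term of the equation. So $X$ is a regular solution.

Finally, let $s=0$ and let the datum be deterministic. By \eqref{gron}, $\int_0^T\|X\|_\Sigma^2dt$ is integrable. By \eqref{b0}, the quadratic variation of $M$ on $[0,T]$ is at most $C\sup_{[0,T]}M\int_0^T\|X\|_\Sigma^2dt$. The Burkholder--Davis--Gundy and Young inequalities, applied up to stopping times, show that $\sup_{[0,T]}M$ is integrable. Hence $M$ is a martingale. \qed

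\begin{thebibliography}{99}\small

\bibitem{A16} A.\,H. Ardila, Orbital stability of Gausson solutions to logarithmic Schr\"odinger equations, {\it Electron. J. Differential Equations} (2016), No. 335.

\bibitem{AS18} A.\,H. Ardila, M. Squassina, Gausson dynamics for logarithmic Schr\"odinger equations, {\it Asymptot. Anal.} 107 (2018), 203--226.

\bibitem{BRZ17} V. Barbu, M. R\"ockner, D. Zhang, The stochastic logarithmic Schr\"odinger equation, {\it J. Math. Pures Appl.} 107 (2017), 123--149; arXiv:1511.00564.

\bibitem{BG09} A. Barchielli, M. Gregoratti, {\it Quantum Trajectories and Measurements in Continuous Time: The Diffusive Case}, Lecture Notes in Physics 782, Springer, 2009.

\bibitem{BDK10} A. Bassi, D. D\"urr, M. Kolb, On the long time behavior of free stochastic Schr\"odinger evolutions, {\it Rev. Math. Phys.} 22 (2010), 55--89; arXiv:0811.1877.

\bibitem{BS89} V.\,P. Belavkin, P. Staszewski, A quantum particle undergoing continuous observation, {\it Phys. Lett. A} 140 (1989), 359--362.

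\bibitem{BM76} I. Bia{\l}ynicki-Birula, J. Mycielski, Nonlinear wave mechanics, {\it Ann. Physics} 100 (1976), 62--93.

\bibitem{BM79} I. Bia{\l}ynicki-Birula, J. Mycielski, Gaussons: solitons of the logarithmic Schr\"odinger equation, {\it Phys. Scripta} 20 (1979), 539--544.

\bibitem{CF21} R. Carles, G. Ferriere, Logarithmic Schr\"odinger equation with quadratic potential, {\it Nonlinearity} 34 (2021), 8283--8310.

\bibitem{CG18} R. Carles, I. Gallagher, Universal dynamics for the defocusing logarithmic Schr\"odinger equation, {\it Duke Math. J.} 167 (2018), 1761--1801.

\bibitem{C83} T. Cazenave, Stable solutions of the logarithmic Schr\"odinger equation, {\it Nonlinear Anal.} 7 (1983), 1127--1140.

\bibitem{CH80} T. Cazenave, A. Haraux, \'Equations d'\'evolution avec non lin\'earit\'e logarithmique, {\it Ann. Fac. Sci. Toulouse Math.} 2 (1980), 21--51.

\bibitem{COC99} J.\,M.\,C. Clark, D. Ocone, C. Coumarbatch, Relative entropy and error bounds for filtering of Markov processes, {\it Math. Control Signals Systems} 12 (1999), 346--360.

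\bibitem{CS23} J. Cui, L. Sun, Stochastic logarithmic Schr\"odinger equations: energy regularized approach, {\it SIAM J. Math. Anal.} 55 (2023); arXiv:2102.12607.

\bibitem{D88} L. Di\'osi, Localized solution of a simple nonlinear quantum Langevin equation, {\it Phys. Lett. A} 132 (1988), 233--236.

\bibitem{F20} G. Ferriere, The focusing logarithmic Schr\"odinger equation: analysis of breathers and nonlinear superposition, {\it Discrete Contin. Dyn. Syst.} 40 (2020), 6247--6274.

\bibitem{F21} G. Ferriere, Existence of multi-solitons for the focusing logarithmic non-linear Schr\"odinger equation, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 38 (2021), 841--875.

\bibitem{G75} L. Gross, Logarithmic Sobolev inequalities, {\it Amer. J. Math.} 97 (1975), 1061--1083.

\bibitem{HZ95} J. Halliwell, A. Zoupas, Quantum state diffusion, density matrix diagonalization, and decoherent histories: a model, {\it Phys. Rev. D} 52 (1995), 7294--7307.

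\bibitem{H07} F. H\'erau, Short and long time behavior of the Fokker--Planck equation in a confining potential and applications, {\it J. Funct. Anal.} 244 (2007), 95--118.

\bibitem{K95} V.\,N. Kolokoltsov, Scattering theory for the Belavkin equation describing a quantum particle with continuously observed coordinate, {\it J. Math. Phys.} 36 (1995), 2741--2760.

\bibitem{K98} V.\,N. Kolokoltsov, Localization and analytic properties of the solutions of the simplest quantum filtering equation, {\it Rev. Math. Phys.} 10 (1998), 801--828. See also Section 6.2 of his survey arXiv:2607.08507.

\bibitem{PR07} C. Pr\'ev\^ot, M. R\"ockner, {\it A Concise Course on Stochastic Partial Differential Equations}, Lecture Notes in Mathematics 1905, Springer, 2007.

\end{thebibliography}

\end{document}
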